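\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\bar{\cA}}
\newcommand{\bB}{\bar{\cB}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{\bf Knot genus, the Alexander polynomial\\ and Feynman diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Seifert's genus bound characterizes the Alexander--Conway
polynomial among all rational Vassiliev invariants. Up to a factor, the
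Conway coefficient $c_{2g+2}$ is the only invariant of order $\le 2g+2$
that vanishes on all knots of genus $\le g$. More generally, through order
$2g+2+g/21$ the ideal of such invariants is generated by Conway
coefficients. Consequently, every normalized multiplicative series of
Vassiliev invariants that obeys the genus bound is the Conway polynomial
in a rescaled variable. The proof analyzes the Feynman diagrams carried by
the bands of a Seifert surface.
\end{abstract}

\section{Introduction}

The Alexander polynomial appears in many constructions that seem to have
nothing to do with it. The best known example is the conjecture of Melvin
and Morton~\cite{MM}, according to which it is the inverse of the leading
part of the colored Jones invariant. Rozansky~\cite{Ro} explained this by
a path integral argument, and Bar-Natan and Garoufalidis~\cite{BNG} proved
it. Vaintrob~\cite{Va} and Chmutov~\cite{Ch} reduced the proof to a
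comparison of two weight systems on primitive Feynman diagrams, and
Vaintrob traced the coincidence to the analogy between $sl_2$ and
$gl(1|1)$.

These proofs identify one invariant with another. One may also ask for a
topological property that singles out the Alexander polynomial among
\emph{all} Vassiliev invariants, whether or not they come from Lie
algebras. We show that its oldest property is enough.

Let $\nabla(K,z)=\sum c_{2j}(K)z^{2j}$ be the Conway polynomial, and let
$\cV_n$ be the space of rational Vassiliev invariants of order $\le n$ of
oriented knots in $S^3$, with $\cV_n=0$ for $n<0$. Then
$c_{2j}\in\cV_{2j}$. Denote by $\cI_g$ the ideal of Vassiliev invariants
that vanish on every knot of Seifert genus $\le g$. Seifert's bound says
that $c_{2j}\in\cI_g$ for $j>g$.

\begin{thm}\label{thm:main}
If $g\ge 0$ and $n\le 2g+2+g/21$, then
\begin{equation}\label{eq:main}
\cI_g\cap\cV_n=\sum_{j>g}c_{2j}\cdot\cV_{n-2j}.
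\end{equation}
In particular,

(i) an invariant of order $\le n$, for any $n$, is determined by its
values on the knots of genus $\le\lfloor n/2\rfloor$, and this bound is
sharp;

(ii) the only invariants of order $\le 2g+2$ that vanish on all knots of
genus $\le g$ are the multiples of $c_{2g+2}$.
\end{thm}

\begin{corol}\label{cor:char}
Let $f(K,z)=\sum f_n(K)z^n$, where $f_n\in\cV_n$. Suppose that $f(K,z)$ is
always a polynomial of degree at most twice the genus of $K$. Then
$$
f(K,z)=\sum_{j\ge0}\alpha_j\,c_{2j}(K)\,z^{2j}
$$
for some constants $\alpha_j$. If, in addition, $f$ equals $1$ on the
unknot and is multiplicative under connected sum, then
$\alpha_j=\alpha_1^j$.
\end{corol}

\begin{proof}
We have $f_{2j+1}\in\cI_j$ and $f_{2j+2}\in\cI_j$, so the first statement
follows from the theorem. For the second, compare the coefficients of
$z^{2j}$ for the connected sum of $j$ trefoils.
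\end{proof}

Thus, to recognize a multiplicative series of Vassiliev invariants as the
Conway polynomial, it suffices to know the bound on its degree and its
value on the trefoil. No skein relation and no Lie algebra are involved.

The closest earlier characterization known to us is due to Murakami and
Ohtsuki~\cite{MuO}. They proved that a rational Vassiliev invariant which
depends only on the $S$-equivalence class of a Seifert matrix is a
polynomial in the $c_{2j}$. We make no assumption about the Seifert
matrix. Kalfagianni and Lin~\cite{KL} studied Vassiliev invariants in
terms of the bands of Seifert surfaces.

Some restriction on $n$ in~(\ref{eq:main}) is necessary.
Ohtsuki~\cite{Oh} proved that the degree in $t_1$ of the two-loop
polynomial $\Theta_K(t_1,t_2)$ is at most twice the genus. Writing
$\Theta_K(t,1)$ in the variable $z=t^{1/2}-t^{-1/2}$ and taking the
coefficient of $z^{4g+2}$, one obtains an element of $\cI_g$ of order
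$4g+3$ outside the ideal generated by the Conway coefficients. We have not
determined the exact order at which such invariants first appear, and we
do not expect the constant $1/21$ to be optimal. Nor do we decide whether
Vassiliev invariants determine the genus, or whether they detect the
orientation of a knot (see~\cite{Ku} for recent work on the latter
problem).

The difficulty in Theorem~\ref{thm:main} is that no basis of the space of
Feynman diagrams is known, so we have to construct diagrams instead of
evaluating weight systems. A Seifert surface of genus $g$ produces
diagrams by a Gaussian contraction in $2g$ variables. This idea is due to
Rozansky~\cite{Ro}, and Ohtsuki~\cite{Oh} developed it for the two-loop
polynomial. One handle of the surface can supply two legs on an edge of a
diagram. We first show that the legs can be arranged so that few edges
carry an odd number of them, which already gives (i) and (ii). We then
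show that an edge with many legs needs fewer handles than this count
suggests, because it ends at a trivalent vertex. The wheels are the only
connected diagrams with a cycle to which neither saving applies, and they
account for the Conway coefficients.

The paper is organized as follows. In Section~2 we attach a leading term
to every Vassiliev invariant. Section~3 encodes the legs of a diagram by a
polynomial, and Section~4 describes the diagrams that come from Seifert
surfaces. In Section~5 we deduce Theorem~\ref{thm:main} from two
propositions about diagrams, which are proved in Sections~6 and~7.

\section{Vassiliev invariants and their leading terms}

We recall some facts from~\cite{BN,Ko}; a recent summary is given
in~\cite[Section~2]{CDV}. All vector spaces are over $\Q$.

Let $\cA$ be the Hopf algebra of chord diagrams modulo the four-term
relations, let $\Theta$ be the diagram with one chord, and put
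$\bA=\cA/\Theta\cA$. An invariant of order $n$ has a \emph{weight system},
which is a linear function on the order $n$ part $\bA_n$. By Kontsevich's
theorem, this identifies $\bigoplus\cV_n/\cV_{n-1}$ with the graded dual
algebra of $\bA$.

The algebra $\cA$ is also spanned by Feynman diagrams on the Wilson line,
modulo the three-term (STU) relation. Let $\cA^{(k)}$ be the span of the
diagrams with at most $k$ legs.

An \emph{open diagram} is a graph with univalent vertices (legs) and
cyclically oriented trivalent vertices, having at least one leg in each
component. Its order is half the number of its vertices. Open diagrams
modulo the antisymmetry and Jacobi (IHX) relations form a Hopf algebra
$\cB$ under disjoint union. It is the symmetric algebra on the space of
connected diagrams, and it is graded both by the order and by the number
of legs. Averaging over all ways of placing the legs on the Wilson line
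gives an isomorphism of coalgebras $\chi:\cB\to\cA$. This isomorphism
identifies the algebra $\cB$ with the associated graded algebra of the
filtration $\cA^{(k)}$.

The diagram $\Theta$ corresponds to the \emph{strut}, a single edge with
two legs. Since $\cB$ has no zero divisors, the associated graded algebra
of $\bA$ is the quotient $\bB$ of $\cB$ by the ideal generated by the
strut.

Let $v\ne0$ be an invariant of order exactly $n$ with weight system $W$.
Let $k$ be the least number for which $W$ does not vanish on $\cA^{(k)}$.
Then $W$ induces a non-zero linear function on the part of $\bB$ of order
$n$ with $k$ legs. We extend it by zero to $\bB$ and call it the
\emph{leading term} $\lt(v)$.

The facts above imply that every non-zero bihomogeneous linear function on
$\bB$ is a leading term, and that
$$
\lt(vv')=\lt(v)\lt(v')
$$
in the polynomial algebra dual to $\bB$. If $\lt(v)=\lt(v')$, then
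$v-v'$ is zero, or has smaller order, or has the same order and a leading
term with more legs. In a given order the number of legs is bounded.

Let $w_j$ be the wheel with $j$ spokes. It vanishes for odd $j$. The
Conway weight system is multiplicative and vanishes on $\Theta$. It also
vanishes on every connected diagram having fewer legs than its order, and
it takes the value $-2$ on each even wheel
(\cite[Proposition~5.3]{Va}; see also~\cite{Ch,KSA}). In our terms this
reads as follows.

\begin{prop}\label{prop:conway}
The leading term of $c_{2j}$ is the order $2j$ part of the algebra
homomorphism $C:\bB\to\Q$ that sends every even wheel to $-2$ and every
other connected diagram to $0$.
\end{prop}

\section{Feynman diagrams and polynomials on graphs}

An open diagram with two legs at the same trivalent vertex is zero. Hence
a non-zero connected diagram is the strut, a wheel, or a trivalent graph
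with legs attached along its edges. Therefore
\begin{equation}\label{eq:split}
\bB=\Q[w_2,w_4,\ldots]\otimes\cH,\qquad \cH=\bigoplus_{h\ge0}\cH_h .
\end{equation}
Here $\cH_0=\Q$, and $\cH_h$ is spanned by the diagrams obtained by
attaching legs to a trivalent graph $\Gamma$ with $2h$ vertices and $3h$
edges. We call $\Gamma$ the \emph{skeleton}. It may be disconnected, and
it may have multiple edges and \emph{loops} (edges whose ends coincide).
A diagram in $\cH_h$ with $k$ legs has order $k+h$.

As in~\cite{MO,Ku}, we record the legs by a polynomial. To a directed edge
$e$ we assign a variable $x_e$, which stands for a leg attached on the
left of $e$. By antisymmetry, reversing $e$ changes the sign of $x_e$. By
the Jacobi relation, the variables of the three edges leaving a vertex
satisfy
\begin{equation}\label{eq:vertex}
x_1+x_2+x_3=0 .
\end{equation}
Thus a polynomial $P$ in the edge variables, taken
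modulo~(\ref{eq:vertex}), defines an element $P\Gamma\in\cH$. Summing
(\ref{eq:vertex}) over the vertices on one side of a bridge shows that the
variable of a bridge is zero.

\begin{lemma}\label{lem:sym}
(i) A diagram with an even number of legs on a loop is zero.

(ii) If $s$ and $s'$ are the variables of two parallel edges directed in
the same way, then $P\Gamma$ does not change when $s$ and $s'$ are
interchanged in $P$.

(iii) If $\Gamma$ is the theta graph and $P$ is homogeneous of odd degree,
then $P\Gamma=0$.
\end{lemma}

\begin{proof}
Flipping a loop reverses one vertex of the skeleton and negates the
variable of the loop. Interchanging two parallel edges reverses two
vertices. The reflection of the theta graph that exchanges its vertices
reverses two vertices and negates all the variables.
\end{proof}

A \emph{monomial diagram} is a diagram with $k_e$ legs on each edge $e$ of
its skeleton. Let $k$ be its number of legs and $o$ the number of edges
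with $k_e$ odd. We define its \emph{cost} to be
\begin{equation}\label{eq:cost}
\sum_e\lceil k_e/2\rceil=\frac{k+o}{2}.
\end{equation}
We will see that a surface of genus $g$ can produce any diagram of cost at
most $g$.

\section{Diagrams coming from Seifert surfaces}

Fix $g$. A \emph{colored diagram} is an open diagram whose legs are
labelled by the symbols $a_1,b_1,\ldots,a_g,b_g$. For a colored diagram
$D$, let $\langle D\rangle\in\cB$ be the sum over all ways of dividing the
legs of $D$ into pairs of the form $(a_i,b_i)$. In each term, the two legs
of every pair are glued to form an edge directed from $a_i$ to $b_i$, and
one new leg is attached on the left of this edge. The sum may be empty,
and $\langle\emptyset\rangle=1$. This operation preserves the order and
halves the number of legs.

\begin{lemma}\label{lem:bands}
If $0\ne v\in\cI_g$, then $\lt(v)$ vanishes on $\langle D\rangle$ for every
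colored diagram $D$.
\end{lemma}

\begin{proof}
Let $v$ have order $n$ and weight system $W$. Consider a disk with $2g$
bands, whose boundary runs along the bands in the order
$\prod_i a_ib_ia_i^{-1}b_i^{-1}$.

Let $X$ be a chord diagram of order $n$ on the cores of the bands. Draw
the cores in the plane with $n$ double points realizing $X$, and resolve
all other crossings arbitrarily. Each of the $2^n$ resolutions of the
double points, with the bands lying flat in the plane, is a Seifert
surface of genus $g$. So the alternating sum of the values of $v$ on their
boundaries is zero.

Changing a crossing of two bands changes four crossings of the boundary.
Making these four changes one at a time, we see that the alternating sum
equals $W(\partial X)$. Here $\partial X$ is the sum over all ways of
lifting each chord end to one of the two sides of its band, with a minus
sign for each end on a side that runs against the core. Hence
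$W(\partial X)=0$.

The operation $\partial$ is composed of doubling, reversal and
concatenation of Wilson lines. It therefore extends to Feynman diagrams,
where these three operations act on the legs as the coproduct, the
antipode and the product of an enveloping algebra. Put a colored diagram
$D$ on the cores by symmetrizing the legs of each color. The symmetrized
products are the coefficients of the exponentials $e^{a_i}$ and $e^{b_i}$,
and
$$
\prod_i e^{a_i}e^{b_i}e^{-a_i}e^{-b_i}
=\exp\Bigl(\sum_i[a_i,b_i]+\text{longer commutators}\Bigr).
$$
It follows that $\chi^{-1}(\partial D)$ is the sum over all ways of
dividing the legs of $D$ into groups and merging each group into a single
leg by a commutator from the exponent (cf.~\cite{Aarhus}).

Every group contains at least two legs. So if $D$ has $2k$ legs, then
$\partial D\in\cA^{(k)}$ and
$\partial D\equiv\chi\langle D\rangle \pmod{\cA^{(k-1)}}$. Take for $k$
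the number of legs of $\lt(v)$. Then
$\lt(v)(\langle D\rangle)=W(\partial D)=0$. For any other number of legs,
or any other order, the statement holds by homogeneity.
\end{proof}

Now choose non-zero rational numbers $\lambda_1,\ldots,\lambda_g$ with
distinct squares. Let $q_i$ be the strut colored by $a_i$ and $b_i$, and
put $q=\sum\lambda_iq_i$. In $\langle e^q\cdot D\rangle$ the struts of
$e^q$ either close up into wheels or form chains between the legs of $D$.
Since $j$ copies of $q_i$ can be closed into a cycle in $(j-1)!$ ways,
\begin{equation}\label{eq:gauss}
\langle e^q\cdot D\rangle=E_\lambda\cdot L(D),\qquad
E_\lambda=\exp\Bigl(\sum_{j\ge1}
\frac{\lambda_1^{2j}+\cdots+\lambda_g^{2j}}{2j}\,w_{2j}\Bigr).
\end{equation}
The series $L(D)$ is defined in the same way as $\langle D\rangle$, except
that the edge glued from a pair $(a_i,b_i)$ carries $f_{\lambda_i}(x)$
instead of a single leg $x$, where
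$$
f_\mu(x)=\frac{x}{1-\mu x}=x+\mu x^2+\mu^2x^3+\cdots .
$$

To construct diagrams, we cut a directed edge and color the two new legs
by $a_i$ and $b_i$. If the index $i$ is used nowhere else, then $L$ glues
the edge back. It inserts $f_{\lambda_i}(x)$ or
$f_{\lambda_i}(-x)=-f_{-\lambda_i}(x)$, according to the order of the two
colors. For a set $J$ of $m$ indices put
$$
\Delta_J(x)=\prod_{i\in J}(1-\lambda_i^2x^2).
$$
If a polynomial $N$ has degree $\le 2m$ and is divisible by $x$, then by
partial fractions
\begin{equation}\label{eq:pf}
\frac{N(x)}{\Delta_J(x)}=\sum_{\mu=\pm\lambda_i,\ i\in J}
\kappa_\mu\,N(1/\mu)\,f_\mu(x),
\end{equation}
where the constants $\kappa_\mu$ do not depend on $N$.

Call an element $y\in\cH_h$ with $k$ legs \emph{attainable} if some linear
combination of the series $L(D)$ has all its terms in $\cH_h$ and equals
$y$ plus terms with more than $k$ legs. We write $y\equiv y'$ if $y-y'$ is
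attainable.

\begin{lemma}\label{lem:cheap}
A monomial diagram of cost at most $g$ is attainable.
\end{lemma}

\begin{proof}
Assign to the edges $e$ disjoint sets $J_e$ of $\lceil k_e/2\rceil$
indices. Remove the legs and cut each edge with $k_e>0$. By~(\ref{eq:pf}),
a combination of colorings of the cut on $e$ by indices from $J_e$ inserts
$x_e^{k_e}/\Delta_{J_e}(x_e)$, which is $x_e^{k_e}$ plus higher terms.
Because the sets are disjoint, every cut is glued back to itself.
\end{proof}

\section{Reduction of Theorem~\ref{thm:main} to Feynman diagrams}

The theorem rests on the following two propositions.

\begin{prop}\label{prop:odd}
The space $\cH_h$ is spanned by the monomial diagrams in which at most
$4h/5$ edges carry an odd number of legs.
\end{prop}

\begin{prop}\label{prop:heavy}
Let $\delta\ge1$. A monomial diagram of cost $g+\delta$ is attainable if
one of its edges carries at least $10\delta+5$ legs.
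\end{prop}

They are proved in Sections~6 and~7. We combine them as follows.

\begin{prop}\label{prop:dual}
Let $h\ge1$ and $n\le 2g+2+g/21$. Let $G$ be a linear function on $\cH_h$
that vanishes on all diagrams of order greater than $n$, and on every
linear combination of the series $L(D)$ whose terms lie in $\cH_h$. Then
$G=0$.
\end{prop}

\begin{proof}
Suppose that $G\ne0$, and let $k\le n-h$ be the largest number of legs of
a diagram on which $G$ is non-zero. Then $G$ vanishes on all attainable
elements with $k$ legs.

By Proposition~\ref{prop:odd}, there is a monomial diagram
$\prod x_e^{k_e}\,\Gamma$ with $k$ legs and $o\le4h/5$ odd edges on which
$G$ is non-zero. By Lemma~\ref{lem:cheap} its cost is $g+\delta$ with
$\delta\ge1$, and~(\ref{eq:cost}) gives
\begin{equation}\label{eq:excess}
2\delta+\frac h5\le n-2g .
\end{equation}
This is already impossible if $n\le 2g+2$. So $n\ge 2g+3$, which forces
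$g\ge21$. Using~(\ref{eq:excess}) and $\delta\ge 1$, we get
\begin{equation}\label{eq:room}
5\delta+3h+1\le 15(n-2g)-25\delta+1\le 6+\frac{5g}{7}\le g .
\end{equation}

We now look for a diagram of the same cost with many legs on one edge. Let
$S$ be the set of edges with $k_e>0$, so that $|S|\le3h$. For $e\in S$
choose $\varepsilon_e\in\{1,2\}$ of the same parity as $k_e$, and consider
the polynomial
$$
\Phi(\nu)=G\Bigl(\prod_{e\in S}
\frac{x_e^{\varepsilon_e}}{1-\nu_ex_e^2}\cdot\Gamma\Bigr)
$$
in the variables $\nu_e$, $e\in S$. The coefficients of its top
homogeneous part are the values of $G$ on the monomial diagrams with $k$
legs that have the same skeleton, the same set $S$ and the same parities
as our diagram. All these diagrams have cost $g+\delta$.

The function $x^{\varepsilon}/(1-\lambda_i^2x^2)$ is a linear combination
of $f_{\lambda_i}(x)$ and $f_{-\lambda_i}(x)$. Hence $\Phi(\nu)=0$
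whenever the $\nu_e$ are distinct elements of the set
$\Lambda=\{\lambda_1^2,\ldots,\lambda_g^2\}$. In other words, the product
$\Phi\cdot\prod_{e<e'}(\nu_e-\nu_{e'})$ vanishes on the whole grid
$\Lambda^S$.

Alon's Combinatorial Nullstellensatz~\cite[Theorem~1.2]{Al} states that if
a polynomial contains a monomial of top total degree with all exponents
less than $g$, then it does not vanish identically on such a grid. The
Vandermonde product has degree $|S|-1$ in each variable. Therefore the top
part of $\Phi$ contains a monomial with some exponent at least $g-|S|+1$.

The corresponding diagram has an edge with at least
$$
2(g-|S|+1)+1\ge 2g-6h+3\ge 10\delta+5
$$
legs, by~(\ref{eq:room}). It is attainable by
Proposition~\ref{prop:heavy}, yet $G$ does not vanish on it. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right-hand side of~(\ref{eq:main}) is contained in the left-hand side.
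Conversely, let $0\ne v\in\cI_g\cap\cV_n$, and let $F=\lt(v)$. Since $F$
is homogeneous both in the order and in the number of legs, it is
supported on $\Q[w_2,w_4,\ldots]\otimes\cH_h$ for a single $h$.

Define $G(y)=F(E_\lambda\cdot y)$ for $y\in\cH_h$. By
Lemma~\ref{lem:bands} and~(\ref{eq:gauss}), $G$ vanishes on the
combinations of the series $L(D)$ whose terms lie in $\cH_h$. If $h\ge1$,
then $G=0$ by Proposition~\ref{prop:dual}. If $h=0$, we get $G=0$ by
taking $D=\emptyset$. Thus
\begin{equation}\label{eq:zero}
F(E_\lambda\cdot y)=0\qquad\text{for all }y\in\cH .
\end{equation}
This holds for a Zariski dense set of $\lambda$, and hence for all
$\lambda$.

Identify the graded dual of $\Q[w_2,w_4,\ldots]$ with the algebra of
symmetric functions, by letting the power sum $p_j$ take the value $2j$ on
$w_{2j}$ and the value $0$ on all other products of wheels. Evaluation on
$E_\lambda$ then becomes evaluation at
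$(\lambda_1^2,\ldots,\lambda_g^2)$. A symmetric function vanishes
identically in $g$ variables exactly when it lies in the ideal generated
by the elementary symmetric functions $e_j$ with $j>g$. By
Proposition~\ref{prop:conway}, the function $C$ corresponds to
$$
\exp\Bigl(-\sum_{j\ge1} p_j/j\Bigr)=\sum_{j\ge0}(-1)^je_j ,
$$
so that $\lt(c_{2j})=(-1)^je_j$. Now~(\ref{eq:split}) and~(\ref{eq:zero})
give
$$
F=\sum_{j>g}\lt(c_{2j})\cdot F_j
$$
with bihomogeneous linear functions $F_j$ on $\bB$.

For each non-zero $F_j$ choose $v_j\in\cV_{n-2j}$ with $\lt(v_j)=F_j$.
The invariant $v-\sum c_{2j}v_j$ again belongs to $\cI_g$. It is zero, or
has smaller order than $v$, or has the same order and a leading term with
more legs. Repeating this step finitely many times
proves~(\ref{eq:main}).

Statements (i) and (ii) are the cases of orders $\le 2g+1$ and $\le2g+2$.
The invariants $c_{2j}$ show that (i) is sharp.
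\end{proof}

\begin{rem}
Parts (i) and (ii) of the theorem, and Corollary~\ref{cor:char}, use only
Proposition~\ref{prop:odd}. Proposition~\ref{prop:heavy} is needed for the
orders beyond $2g+2$.
\end{rem}

\section{Proof of Proposition~\ref{prop:odd}}

The number of odd edges and the number $h$ are both additive over
components, so we may assume that the skeleton $\Gamma$ is connected.

We may also assume that $\Gamma$ has no bridges, and hence no loops.
Indeed, if there are bridges, then one of them has an end on a cycle. It
carries no legs in a non-zero diagram, so the Jacobi relation can be
applied to it. In both resulting skeletons the new edge lies on a cycle,
and no other edge becomes a bridge. So the number of bridges decreases.

Let $R$ be the algebra of polynomials in the edge variables
modulo~(\ref{eq:vertex}), and let $\Sigma\subset R$ be the subalgebra
generated by the squares $x_e^2$. Multiplying a monomial by squares does
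not change its set of odd edges. It therefore suffices to bound the
degrees of monomials that generate $R$ as a $\Sigma$-module. As generators
we may take the monomials that are non-zero in
$\bar R=R/(x_e^2)_{e}$.

\begin{lemma}\label{lem:match}
Suppose that $\Gamma$ has no loops and that $\prod_{e\in S}x_e$ is
non-zero in $\bar R$. Then no two edges of $S$ have a common vertex. In
particular, $|S|\le h$.
\end{lemma}

\begin{proof}
At a vertex, (\ref{eq:vertex}) gives $2x_1x_2=x_3^2-x_1^2-x_2^2$.
\end{proof}

If $\Gamma$ is the theta graph, then the generators have degree $0$ or
$1$. Those of degree $1$ give only zero diagrams, by
Lemma~\ref{lem:sym}(iii). So assume that $\Gamma$ is not the theta graph.
Let $b$ be the number of its \emph{digons}, that is, pairs of parallel
edges. Different digons are disjoint.

\begin{lemma}\label{lem:few}
Under the assumptions of Lemma~\ref{lem:match}, $|S|\le(3h+b)/4$.
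\end{lemma}

\begin{proof}
At most $b$ edges of $S$ belong to digons. Take any other edge $e\in S$
and one of its ends. By~(\ref{eq:vertex}), we can replace $e$ in the
product by one of the two other edges $e'$ at this end in such a way that
the product remains non-zero in $\bar R$. The edge $e'$ is not parallel to
$e$. So, by Lemma~\ref{lem:match}, its other end is not covered by $S$.

In this way we find at least $2(|S|-b)$ distinct edges that join covered
vertices to uncovered ones. There are $2h-2|S|$ uncovered vertices. Hence
$2(|S|-b)\le3(2h-2|S|)$.
\end{proof}

\begin{lemma}\label{lem:many}
The diagrams with skeleton $\Gamma$ are spanned by monomial diagrams with
at most $h-b$ odd edges if $b<h$, and with at most one odd edge if $b=h$.
\end{lemma}

\begin{proof}
Let $s_i$ and $s_i'$ be the variables of the $i$-th digon, directed in the
same way. Up to sign, $s_i+s_i'$ is the variable of either edge adjacent
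to this digon. Therefore $R$ is generated by the differences $s_i-s_i'$
together with the subalgebra $R'$ generated by the edges outside the
digons.

By Lemma~\ref{lem:sym}(ii), we need only consider polynomials that are
even in each $s_i-s_i'$. Moreover,
$$
(s_i-s_i')^2=2s_i^2+2s_i'^{\,2}-(s_i+s_i')^2\in\Sigma .
$$
So it is enough to find generators of $R'$ as a module over the squares of
its edge variables.

Delete one edge from each digon of $\Gamma$ and suppress the resulting
bivalent vertices. This gives a graph $\Gamma'$, and the generators of
$R'$ satisfy the vertex relations of $\Gamma'$. If $b<h$, then $\Gamma'$
is a trivalent graph without bridges with $2(h-b)$ vertices. In that case
Lemma~\ref{lem:match} gives generators of degree at most $h-b$. If $b=h$,
then $\Gamma'$ is a circle and $R'$ is generated by a single variable.
\end{proof}

If $b\le h/5$, then Lemma~\ref{lem:few} gives the bound $4h/5$. If
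$b>h/5$, the same bound follows from Lemma~\ref{lem:many}; note that
$h\ge2$, because $\Gamma$ is not the theta graph. This proves
Proposition~\ref{prop:odd}. \qed

\section{Edges with many legs}

Here we prove Proposition~\ref{prop:heavy}. The new step is to use the
same index on two different edges.

In the three lemmas below, the legs of a diagram are of two kinds. The
\emph{fixed} legs come in bunches of consecutive legs on an edge. A bunch
of $r$ legs has cost $\lceil r/2\rceil$, and we assume that the total cost
of all bunches is at most $g-m$. The remaining legs are described by a
homogeneous polynomial of degree $2m+\sigma$, where $\sigma\ge1$. The
fixed legs are omitted from the notation.

Let $e$ and $e'$ be distinct directed edges of $\Gamma$, with variables
$s$ and $u$. Cut each of them at a point outside the bunches, and join the
initial part of each to the terminal part of the other. We call the
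resulting skeleton $\Gamma^\times$ the \emph{switch} of $\Gamma$. It has
the same vertices as $\Gamma$, and the fixed legs stay where they are.
Denote the variables of its two new edges again by $s$ and $u$, in either
order.

\begin{lemma}\label{lem:switch}
Let $N(s,u)$ be a form of degree $2m+\sigma$ that is divisible by
$(su)^\sigma$.

(i) If $N$ is divisible by $s+u$, then
$N\Gamma\equiv-N\Gamma^\times$.

(ii) If $N$ is divisible by $s^2-u^2$, then $N\Gamma\equiv0$.
\end{lemma}

\begin{proof}
Produce the fixed legs as in Lemma~\ref{lem:cheap}, with one cut for each
bunch. This leaves a set $J$ of $m$ unused indices. The form $N$ has
degree at most $2m$ in each variable. Applying~(\ref{eq:pf}) twice, we get
$$
\frac{N(s,u)}{\Delta_J(s)\Delta_J(u)}
=\sum_{\mu,\mu'}\kappa_\mu\kappa_{\mu'}\,
N(1/\mu,1/\mu')\,f_\mu(s)f_{\mu'}(u).
$$

A term with $\mu\ne\pm\mu'$ uses two different indices. It can therefore
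be produced on $\Gamma$ alone, and also on $\Gamma^\times$ alone. Under
the assumption of (ii) no other terms occur.

Under the assumption of (i), the terms with $\mu=-\mu'$ do not occur. For
a term with $\mu=\mu'$, color the cuts on $e$ and $e'$ in the same way.
Then $L$ has exactly two ways to glue the four legs, and it produces
$f_\mu(s)f_\mu(u)\,(\Gamma+\Gamma^\times)$. Adding up all the terms, we
obtain $N\cdot(\Gamma+\Gamma^\times)$ plus terms with more legs.
\end{proof}

\begin{lemma}\label{lem:vertex}
Assume that $3\sigma<2m$. Let $x_1,x_2,x_3$ be the variables of three
distinct edges leaving a vertex, and let $P$ be a form of degree
$2m+\sigma$ in these variables.

(i) Modulo~(\ref{eq:vertex}), the form $P$ belongs to the ideal generated
by the three forms $(x_ix_j)^\sigma(x_i-x_j)$, $i<j$.

(ii) If $P$ is divisible by $x_1x_2x_3$, then $P\Gamma\equiv0$.
\end{lemma}

\begin{proof}
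If binary forms of degree $d$ have no common zero, then they generate all
forms of degree $\ge2d-1$. Indeed, two general linear combinations of them
are coprime, and Sylvester's resultant matrix is then invertible.

For any $\tau\ge0$, the three forms $(x_ix_j)^\tau(x_i-x_j)$ have no
common zero on the projective line $x_1+x_2+x_3=0$. Taking $\tau=\sigma$
proves (i), because $2m+\sigma\ge4\sigma+1$.

For (ii) take $\tau=\sigma-1$. The quotient $P/(x_1x_2x_3)$ has degree at
least $4\sigma-2$, so it lies in the corresponding ideal. Hence $P$ is a
sum of multiples of the forms
$$
x_1x_2x_3\,(x_ix_j)^{\sigma-1}(x_i-x_j)=-(x_ix_j)^\sigma(x_i^2-x_j^2),
$$
and Lemma~\ref{lem:switch}(ii) applies.
\end{proof}

\begin{lemma}\label{lem:loop}
Assume that $3\sigma<2m$. A diagram whose non-fixed legs all lie on one
loop, and which has no fixed legs on this loop, is attainable.
\end{lemma}

\begin{proof}
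Let $T$ be the skeleton, let $s$ be the variable of the loop, and put
$a=2m+\sigma$. By Lemma~\ref{lem:sym}(i), we may assume that $a$ is odd.
The third edge at the vertex of the loop, which we call the stem, is a
bridge. So we may also assume that it carries no legs.

The stem joins the loop to another vertex. Direct the two other half-edges
at that vertex so that one enters it and the other leaves it, and let $u$
be the variable of the entering edge. Changing the sign of $T$ if
necessary, we may assume that the stem lies on the left, both at this
vertex and at the vertex of the directed loop.

Let $B$ be the switch of $T$ along the loop and the entering edge, with
the cut on the latter made next to the vertex. In $B$ the edge $u$ runs
into a digon. One side of the digon has the variable $s$. The other side
is the former stem, and if it is directed in the same way, its variable is
$s'=u-s$. The Jacobi relation at the stem gives
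\begin{equation}\label{eq:stem}
N(s,u)\,T=N(s,u)\,B-N(-s,u)\,B .
\end{equation}
In Lie algebra notation, with $p$ the operator formed by the legs on the
loop, this is the identity
$$
\Tr(p\,\ad[y,y'])=\Tr(p\,\ad y\,\ad y')-\Tr(p\,\ad y'\,\ad y).
$$

Choose an odd $\alpha\in\{\sigma+1,\sigma+2\}$ and put
$\beta=a-\alpha$, so that $\beta\ge\sigma$. Consider the forms
$$
N=s^\alpha u^\beta,\qquad
N_+=\tfrac12\,s^{\alpha-1}u^\beta(s+u).
$$
Their difference is divisible by $ss'u$. Applying in turn
Lemma~\ref{lem:vertex}(ii), Lemma~\ref{lem:switch}(i),
Lemma~\ref{lem:sym}(i) and~(\ref{eq:stem}), we find
$$
NB\equiv N_+B\equiv-N_+T=-\tfrac12\,NT=-NB .
$$
Hence $s^\alpha u^\beta B\equiv0$. By Lemma~\ref{lem:sym}(ii), we also
have $s'^{\,\alpha}u^\beta B\equiv0$.

Finally, (\ref{eq:stem}) and Lemma~\ref{lem:sym}(ii) give
$$
s^a\,T=2s^a\,B=(s^a+s'^{\,a})\,B .
$$
The form $s^a+s'^{\,a}-s^\alpha u^\beta-s'^{\,\alpha}u^\beta$ vanishes on
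each of the lines $s=0$, $s'=0$ and $u=s+s'=0$, the last because $a$ is
odd. So it is divisible by $ss'u$, and Lemma~\ref{lem:vertex}(ii) shows
that $s^aT\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:heavy}]
Let the edge $e$ carry $a\ge10\delta+5$ legs, and declare all the other
legs fixed, with one bunch on each edge. Their cost is $g-m$, where
$m=\lceil a/2\rceil-\delta\ge4\delta+3$. Thus $a=2m+\sigma$ with
$1\le\sigma\le2\delta$, and
\begin{equation}\label{eq:slack}
4\sigma+6\le 2m .
\end{equation}
If $e$ is a bridge, the diagram is zero. If $e$ is a loop, we apply
Lemma~\ref{lem:loop}.

Otherwise, three distinct edges meet at an end of $e$. By
Lemma~\ref{lem:vertex}(i), it suffices to treat $N\Gamma$, where $N$ is a
form of degree $a$ divisible by $(x_ix_j)^\sigma(x_i-x_j)$ for two of
these edges. Direct the first of the two edges into the vertex and the
second out of it, and cut both next to the vertex. Their variables are
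$s=-x_i$ and $u=x_j$, so $N$ is divisible by $(su)^\sigma(s+u)$. By
Lemma~\ref{lem:switch}(i),
$$
N\Gamma\equiv-N\Gamma^\times .
$$
One of the two new edges of $\Gamma^\times$ is a loop with no fixed legs.
Let $s$ be its variable.

The form $N$ is a combination of monomials $s^\alpha u^\beta$ with
$\alpha,\beta\ge\sigma$. By Lemma~\ref{lem:switch}(ii),
$$
s^\alpha u^\beta\,\Gamma^\times\equiv
s^{\alpha+2}u^{\beta-2}\,\Gamma^\times
\qquad\text{whenever }\beta\ge\sigma+2 .
$$
So we may assume that $\beta\in\{\sigma,\sigma+1\}$.

Now declare the $\beta$ legs on the edge $u$ to be one more fixed bunch.
This replaces $m$ by $m'=m-\lceil\beta/2\rceil$, and we have
$\alpha=2m'+\sigma'$ with $\sigma'\in\{\sigma,\sigma+1\}$.
By~(\ref{eq:slack}),
$$
2m'\ge 2m-\sigma-2\ge 3\sigma+4>3\sigma' .
$$
Therefore Lemma~\ref{lem:loop} applies, and
$s^\alpha u^\beta\,\Gamma^\times$ is attainable.
\end{proof}

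\end{document}
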